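\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{\mathds 1}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\br}{\mathbf r}
\newcommand{\bR}{\mathbf R}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\rd}{\mathrm d}
\newcommand{\ri}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\VTr}{\underline{\mathrm{Tr}}}
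\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title[Condon domains in the 2-d electron gas]{Condon domains in the two-dimensional electron gas with self-generated magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the two-dimensional Pauli electron gas at zero temperature, coupled to a classical magnetic field which is free to vary in space. For weak coupling, and applied fields above a threshold proportional to the coupling, we compute the ground state energy exactly. The optimal field is constant, each Landau level is full or empty, and the field jumps at explicit values of the applied field. If the flux is fixed inside a jump, the gas separates into macroscopic domains of two integer quantum Hall phases. This establishes the diamagnetic phase transitions and the domains predicted by Shoenberg and Condon. We also obtain exact ground states and translation symmetry breaking in the reduced Hartree--Fock model.
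\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The magnetization of a clean metal at low temperature oscillates with the applied magnetic field, as the Landau levels cross the Fermi energy. Shoenberg realized that the electrons respond to the total field, part of which they generate themselves, and that this feedback can turn the oscillations into jumps~\cite{Sho}. Condon predicted in 1966 that a sample whose flux is held inside a jump splits into domains carrying two different fields~\cite{Con}. These \emph{Condon domains} were observed in silver~\cite{CW}, and later in several other metals~\cite{Ego}. In two-dimensional and layered conductors, they are expected to consist of phases with completely filled Landau levels~\cite{VME,MMZ}.

Gontier, Lahbabi and Maichine~\cite{GLM} computed the least kinetic energy of homogeneous states of a slab in a constant field, and deduced reduced density functional models from it (see also~\cite{GCLM}). They point out that the homogeneity assumption excludes Condon domains. Our purpose is to remove this assumption for the two-dimensional gas. We determine when the homogeneous description is exact, and we prove that domains form when it is not.

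Let $B$ be a periodic magnetic field on $\R^2$, of arbitrary period and flux, and let $P_B=[\boldsymbol\sigma\cdot(-\ri\nabla+\bA)]^2$ be the Pauli operator, with $\operatorname{curl}\bA=B$. At chemical potential $\mu>0$ and in the applied field $h$, the energy per unit surface is
\begin{equation}\label{eq:E}
\cE_h(B):=\Omega(B)+\kappa\av{(B-h)^2},\qquad \Omega(B):=-\VTr\,(\mu-P_B)_+ .
\end{equation}
Here $\VTr$ is the trace per unit surface and $\av{\cdot}$ is the spatial mean. This is the usual model for a stack of layers, with fields perpendicular to the layers and independent of the height. The inverse coupling $\kappa$ is dimensionless and large: it equals $a/(4\pi\alpha^2)\approx1500\,a$ for layers $a$ Bohr radii apart, $\alpha$ being the fine structure constant. For a constant field $b>0$, the electronic energy is
\begin{equation}\label{eq:omega}
\omega(b):=\Omega(b)=-\frac{\mu^2}{4\pi}-\frac{b^2}{\pi}\Big\{\frac{\mu}{2b}\Big\}\Big(1-\Big\{\frac{\mu}{2b}\Big\}\Big),
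\end{equation}
where $\{\cdot\}$ is the fractional part. Up to normalization, this is the Legendre transform of the function $F^{\rm spin}$ of~\cite{GLM}.

The theory of Shoenberg and Condon keeps only constant fields, and applies the Maxwell construction to $\omega(b)+\kappa b^2$. It is not obvious that this is legitimate. A partially filled Landau level is infinitely degenerate, and reacts at first order to a modulation of the field at any wavelength. The gas might therefore prefer a microscopic pattern to macroscopic domains, as a type II superconductor does. We prove in Theorem~\ref{th:phase} that it does not. There is a universal constant $C_0$ such that
\begin{equation}\label{eq:main}
\boxed{\ \inf_{B}\Big\{\Omega(B)+\kappa\av{(B-h)^2}\Big\}=\min_{b>0}\Big\{\omega(b)+\kappa(b-h)^2\Big\}\ }
\end{equation}
whenever $\kappa\ge C_0$ and $h\ge C_0\mu/\kappa$, and only constant fields attain the infimum. The identity has no error term, and no slow variation or smallness is assumed on $B$.

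The resulting phase diagram is explicit. For $N\ge1$, set
\begin{equation}\label{eq:theta}
\theta_N:=\pi\kappa+N^2-\sqrt{(\pi\kappa+N^2)^2-N^2},
\end{equation}
\begin{equation}\label{eq:bN}
b_N^\pm:=\frac{\mu}{2(N\mp\theta_N)},\qquad h_N:=\frac{\mu}{2N}\Big(1-\frac{\theta_N}{2\pi\kappa}\Big).
\end{equation}
For each $N\le\kappa/C_0$ there is a first order transition at $h=h_N$. The field jumps from $b_N^-$ to $b_N^+$, and the filling factor from $2N+1$ to $2N-1$. The range of $N$ covers the regime $N^2\ll\kappa$, where the jumps are narrow, and the strongly nonlinear regime $N^2\gg\kappa$, where they fill almost a whole de Haas--van Alphen period.

If the mean field is fixed in $(b_N^-,b_N^+)$, we show in Theorem~\ref{th:domains} that every low energy configuration on a torus of side $L$ consists of these two phases. Each occupies a fixed fraction of the area, and the interface has length $O(L)$. These are the Condon domains. Theorem~\ref{th:rHF} includes the Coulomb repulsion at the reduced Hartree--Fock level. There, the field locks to an integer filling factor on explicit intervals of $h$. At intermediate flux, translation invariance is broken when $N^2>\pi\kappa$, and the field is close to a two-valued function when $N^2\gg\kappa$. We do not treat fields weaker than $C_0\mu/\kappa$, and we do not compute $C_0$.

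\medskip

We know of no earlier proof of a diamagnetic phase transition, or of Condon domains, in which the field is allowed to vary on all scales. Rigorous work on self-generated fields has concerned stability~\cite{FLL,LLS}, semiclassical asymptotics~\cite{EFS}, and existence of reduced Hartree--Fock minimizers~\cite{GL}. The closest exact results are on the lattice flux phase problem, where there is no field energy. Lieb solved it at half filling by reflection positivity~\cite{Lieb}. Zhang recently treated quarter filling, and the fillings $1/3$ and $1/5$, with computer assistance~\cite{Zha}. Like ours, his proof integrates a scalar inequality against the joint spectral measure of a left and a right multiplication operator.

In our proof, this measure couples the spectra of the two spin components of $P_B$. Both terms of~\eqref{eq:E} can be expressed with it, and it obeys a sum rule for every field. The sum rule is a commutator identity of Thomas--Reiche--Kuhn type, in the spirit of~\cite{HS} and of resolvent proofs of index theorems~\cite{Cal}. It contains the Aharonov--Casher relation~\cite{AC}, and we claim no priority for it. The main step is an inequality for pairs of energies, which is sharp on the Landau levels of both coexisting phases at once.

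\medskip

Section~\ref{sec:measures} introduces the spectral measures and proves the sum rule. Section~\ref{sec:transition} gives a sharp lower bound on the energy at the fields $h_N$. In Section~\ref{sec:phase} we deduce~\eqref{eq:main} and the existence of domains. Section~\ref{sec:rHF} deals with the Coulomb interaction.

\section{Spectral measures of the Pauli operator}\label{sec:measures}

Unless otherwise stated, $c$ and $C$ are positive universal constants, which may change from line to line. Points of the plane are written $\br$, and $\DD(\br,\ell)$ is the disc of center $\br$ and radius $\ell$.

\subsection{Periodic magnetic fields}

A \emph{periodic field} is a real function $B\in L^\infty(\R^2)$ which is $L\Z^2$-periodic for some $L>0$. We write $\TT_L$ for the torus, identified with $[0,L)^2$. We take $\bA$ divergence free, equal to $\av{B}(0,r_1)$ plus a periodic function. With $\mathbf p=-\ri\nabla+\bA$ and $Q=p_1-\ri p_2$, we have
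\[
P_B=H_+\oplus H_-,\qquad H_-=Q^*Q=\mathbf p^2-B,\qquad H_+=QQ^*=\mathbf p^2+B .
\]
The operators $H_\pm$ are nonnegative, have the same domain, and admit $C_c^\infty$ as a core~\cite{LS}. They commute with the magnetic translations by $L\Z^2$. On the algebra of bounded operators commuting with these translations, $\VTr\,T:=L^{-2}\Tr(\1_{\TT_L}T\1_{\TT_L})$ is a normal trace, whatever the flux.

A \emph{state} is an operator $0\le\gamma\le1$ on $L^2(\R^2,\C^2)$ which commutes with these translations and satisfies $\VTr(1+P_B)\gamma<\infty$. Its density is $\rho_\gamma$. We have
\begin{equation}\label{eq:var}
\Omega(B)=\min_\gamma\VTr\,(P_B-\mu)\gamma .
\end{equation}
The minimum is attained at $\1(P_B<\mu)$, whose density we call $\rho_B$. The scaling $(B,\mu,h)\mapsto\lambda^2(B(\lambda\,\cdot),\mu,h)$ multiplies $\cE_h$ by $\lambda^4$ and does not change $\kappa$, so we may give $\mu$ any convenient value.

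\subsection{Local densities}

For a bounded Borel function $w$ with bounded support, let $\varrho_\pm[w](\br)$ be the kernel of $w(H_\pm)$ on the diagonal. At fixed $\br$, this defines a positive measure in the energy variable. For a constant field $b>0$, it is $\frac b{2\pi}\sum_k\delta_{2kb}$, with $k\ge0$ for $H_-$ and $k\ge1$ for $H_+$. For $b=0$ it is $\rd E/4\pi$ on $[0,\infty)$.

\begin{lemma}\label{lem:local}
{\rm(i)} If $\|B\|_{L^2(\DD(\br,2))}\le M$, then for $\psi$ in the domain of $H_\pm$,
\[
\big\|\,|\psi|\,\big\|_{C^{0,1/2}(\DD(\br,1))}\le C_M\big(\|\psi\|+\|H_\pm\psi\|\big).
\]
{\rm(ii)} Let periodic fields $B_n$ converge in $L^2_{\rm loc}$ to a constant $b\ge0$. In a suitable gauge, the vectors $(H_{n,\pm}+1)^{-1}\delta_0$ converge in $L^2$, and the measures $w\mapsto\varrho_{n,\pm}[w](0)$ converge vaguely, to the corresponding objects for the field $b$.
\end{lemma}

\begin{proof}
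On $\DD(\br,2)$ there is a gauge with $\|\bA\|_{H^1}\le CM$. The interior elliptic estimate then bounds $\|\psi\|_{H^2(\DD(\br,1))}$ by $C_M(\|\psi\|+\|H_\pm\psi\|)$, which gives (i). In particular $\psi_\br:=(H_\pm+1)^{-1}\delta_\br$ belongs to $L^2$, and
\begin{equation}\label{eq:rhopsi}
\varrho_\pm[w](\br)=\big(\psi_\br,(H_\pm+1)^2w(H_\pm)\psi_\br\big)_{L^2}.
\end{equation}

For (ii), choose gauges such that $\bA_n\to\bA$ in $H^1_{\rm loc}$, and omit the index $\pm$. Then $H_n\varphi\to H\varphi$ for $\varphi\in C_c^\infty$, so $H_n\to H$ in the strong resolvent sense. If $g_n\rightharpoonup g$ in $L^2$, then $(H_n+1)^{-1}g_n\rightharpoonup(H+1)^{-1}g$. The local $H^2$ bound makes this convergence uniform near $0$. So the scalar product of $(H_n+1)^{-1}\delta_0$ with any weakly convergent sequence converges to the expected limit. This means that these vectors converge strongly, and we conclude with~\eqref{eq:rhopsi}.
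\end{proof}

\subsection{A sum rule}

For real bounded periodic functions $\phi,\psi$, and Borel sets $I,I'$ one of which is bounded, we set
\[
m_{\phi,\psi}(I\times I'):=\VTr\big(\phi\,\1_{I'}(H_+)\,\psi\,\1_I(H_-)\big).
\]
Right multiplication by $H_-$ and left multiplication by $H_+$ are commuting self-adjoint operators on the Hilbert--Schmidt class of $\VTr$. Their joint spectral measure extends $m_{\phi,\psi}$ to a complex measure in $(x,y)\in[0,\infty)^2$, which is finite on sets where $\min(x,y)$ is bounded. It is positive semidefinite in $(\phi,\psi)$, so the Cauchy--Schwarz inequality applies. We write
\[
m_\phi:=m_{\phi,1},\qquad m:=m_{1,1}\ge0,\qquad \Delta:=y-x .
\]
For a constant field $b>0$, the measure $m$ gives mass $b/2\pi$ to each step $(2kb,2(k+1)b)$, $k\ge0$, of the Landau ladder. In general, the marginals are
\begin{equation}\label{eq:marg}
\int w(x)\,\rd m_{\phi,\psi}=\av{\phi\psi\,\varrho_-[w]},\qquad
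\int w(y)\,\rd m_{\phi,\psi}=\av{\phi\psi\,\varrho_+[w]}.
\end{equation}
Since $2B=H_+-H_-$, we have $\rd m_{2B}=\Delta\,\rd m$ and $\rd m_{2B,2B}=\Delta^2\rd m$. Hence, for a polynomial $p$ of degree at most two,
\begin{equation}\label{eq:quad}
\begin{aligned}
\int w(x)p(\Delta)\,\rd m&=\av{p(2B)\varrho_-[w]},\\
\int w(y)p(\Delta)\,\rd m&=\av{p(2B)\varrho_+[w]}.
\end{aligned}
\end{equation}
We denote by $\bar u(x,y)$ the mean of a function $u$ over the segment between $x$ and $y$, with $\bar u(x,x)=u(x)$.

\begin{proposition}[Sum rule]\label{prop:sum}
For every periodic field, every real bounded periodic $\phi$, and every bounded Borel function $u$ with bounded support,
\begin{equation}\label{eq:sum}
\int\bar u\,\rd m_\phi=\frac{\av\phi}{4\pi}\int_0^\infty u(E)\,\rd E .
\end{equation}
\end{proposition}

\begin{proof}
Let $R_\pm(z)=(H_\pm-z)^{-1}$ and $\zeta=r_1-\ri r_2$. Then $[Q,\zeta]=0$ and $[Q^*,\zeta]=-2\ri$, so $[R_-,\zeta]=2\ri R_-QR_-$. The bounded operator $T(z):=Q^*R_+(z)$ extends $R_-(z)Q^*$, and
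\[
[T(z),\zeta]=2\ri R_-\big(QQ^*R_+-1\big)=2\ri z\,R_-(z)R_+(z).
\]
These commutators are norm derivatives in $\mathbf k$ of the conjugation by $\mathrm e^{\ri\mathbf k\cdot\br}$, which shifts $\mathbf p$ by a constant vector.

The difference $T(z)-T(z')=(z-z')R_-(z)R_-(z')Q^*$ has the form $(H_-+1)^{-3/4}S(H_++1)^{-3/4}$ with $S$ bounded. By the diamagnetic inequality it is locally trace class. By cyclicity of the trace, its commutator with $\zeta$ has zero density. So the density of $zR_-(z)R_+(z)$ does not depend on $z\in\C\setminus[0,\infty)$.

To compute it, take $z=-E$ with $E\to\infty$, and rescale lengths by $\sqrt E$. The rescaled field tends to zero uniformly. By Lemma~\ref{lem:local}(ii), the density of $ER_-(-E)R_+(-E)$ tends to $(2\pi)^{-2}\int(1+\mathbf k^2)^{-2}\rd\mathbf k=1/4\pi$. Thus $R_-(z)R_+(z)$, and by adjunction $R_+(z)R_-(z)$, have the constant density $-1/(4\pi z)$. It follows that
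\[
\int\frac{\rd m_\phi}{(x-z)(y-z)}=\VTr(\phi R_+R_-)=\frac{\av\phi}{4\pi}\int_0^\infty\frac{\rd E}{(E-z)^2}.
\]
The first integral converges absolutely, by Cauchy--Schwarz and~\eqref{eq:marg}. Its integrand is $\bar u$ for $u(E)=(E-z)^{-2}$. So the two sides of~\eqref{eq:sum}, viewed as measures acting on $u$, have the same Stieltjes transform of order two. They are therefore equal.
\end{proof}

We record two consequences. Taking $\phi=2B$ and $u=-a'$ gives
\begin{equation}\label{eq:index}
\int\big(a(x)-a(y)\big)\,\rd m=\frac{\av B}{2\pi}\,a(0)
\end{equation}
for $a$ Lipschitz with bounded support. This is an identity between the marginals of $m$, so it holds for bounded Borel $a$ with bounded support as well. Next, $\Omega(B)=-\int[(\mu-x)_++(\mu-y)_+]\,\rd m$. Adding~\eqref{eq:sum} with $\phi=1$ and $u(E)=2(\mu-E)_+$, we obtain
\begin{equation}\label{eq:Gamma}
\Omega(B)=-\frac{\mu^2}{4\pi}-\int\Gamma\,\rd m,\qquad
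\Gamma(x,y):=\frac{\big[(\mu-x)(y-\mu)\big]_+}{|y-x|},
\end{equation}
with $\Gamma(x,x)=0$. Only pairs on opposite sides of the Fermi level contribute, and $0\le\Gamma\le\min(|\mu-x|,|\Delta|)$.

\section{The energy at a transition}\label{sec:transition}

\subsection{The main estimate}

On the interval $n\le\mu/2b\le n+1$, the function $\omega$ coincides with
\[
\omega_n(b):=\frac b{2\pi}\big(2n(n+1)b-(2n+1)\mu\big).
\]
The number $\theta_N$ solves
\begin{equation}\label{eq:thetaeq}
(1-2\theta_N)N^2=2\pi\kappa\theta_N-\theta_N^2,
\end{equation}
and lies in $(0,\frac12)$ when $4\pi\kappa>1$. Put $g_N:=\kappa h_N^2-\mu^2/(8\pi\theta_N)$, $n_+=N-1$ and $n_-=N$. Comparing coefficients in $b$, we find
\begin{equation}\label{eq:wells}
\omega_{n_\pm}(b)+\kappa(b-h_N)^2=g_N+\frac{(N\mp\theta_N)^2}{2\pi\theta_N}\,(b-b_N^\pm)^2 .
\end{equation}
So the constant fields $b_N^\pm$ both have energy $g_N$ at $h=h_N$. We measure the distance of $B$ to these two fields by
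\[
\cR_N(B):=\av{\dist\big(B,\{b_N^-,b_N^+\}\big)^2}+\sup_{|\bR|\le\mu^{-1/2}}\av{|B(\cdot+\bR)-B|^2}.
\]

\begin{theorem}\label{th:main}
There are universal constants $C_0\ge1$ and $c_0>0$ such that, for $1\le N\le\kappa/C_0$, all $\mu>0$ and every periodic field $B$,
\begin{equation}\label{eq:stab}
\cE_{h_N}(B)\ge g_N+c_0\,\kappa\,\cR_N(B).
\end{equation}
\end{theorem}

The rest of this section proves Theorem~\ref{th:main}.

\subsection{Reduction to almost constant fields}

We first remove large local fluctuations, by surgery on discs.

\begin{proposition}\label{prop:surgery}
Let $\mu=1$, $0\le h\le1$ and $\kappa\ge C$. For every periodic field $B$ there is a periodic field $\widetilde B$ such that
\begin{equation}\label{eq:good}
\sup_\br\int_{\DD(\br,\kappa^{1/4})}(\widetilde B-h)^2\le C\kappa^{-1/2}
\end{equation}
and $\cE_h(B)\ge\cE_h(\widetilde B)+c\kappa\langle(B-\widetilde B)^2\rangle$.
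\end{proposition}

\begin{proof}
Let $\ell=\kappa^{1/4}$. Replacing $L$ by a multiple, we assume $L\ge10\ell$. Set $\gamma=\1(P_B<1)$, $\rho=\rho_B$, and
\[
Y:=\max_\br\int_{\DD(\br,\ell)}(B-h)^2,\qquad Z:=\max_\br\int_{\DD(\br,\ell)}\rho .
\]
Let $\chi$ be a cutoff equal to $1$ on $\DD(\br,\ell)$ and supported in $\DD(\br,2\ell)$. The IMS formula and $P_B\gamma\le\gamma$ give
\[
\Tr(P_B\,\chi\gamma\chi)\le\int(\chi^2+|\nabla\chi|^2)\rho\le CZ .
\]
We use the Lieb--Thirring inequality $\Tr(\mathbf p^2\gamma')\ge c\int\rho_{\gamma'}^2$, valid for $0\le\gamma'\le1$ and any vector potential~\cite[Chapter 4]{LSe}. It yields $c\int(\chi^2\rho)^2\le CZ+\int|B|\chi^2\rho$, hence $\int(\chi^2\rho)^2\le C(Z+\ell^2+Y)$. By Cauchy--Schwarz, $Z^2\le C\ell^2(Z+\ell^2+Y)$, and therefore
\begin{equation}\label{eq:Z}
Z\le C\big(\ell^2+\ell\sqrt Y\big).
\end{equation}
Since $\Omega(B)\ge-\av\rho$ and $Y\le L^2\av{(B-h)^2}$, this shows that $\cE_h$ is bounded below on $L\Z^2$-periodic fields.

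Let $\br_0$ attain $Y$. Define $B'$ by replacing $B$ with a constant $h+s$ on $\DD(\br_0,\ell)+L\Z^2$. We choose $|s|\le\ell^{-2}$ so that the flux through each disc changes by a multiple of $2\pi$. Outside the discs, the vector potentials of $B$ and $B'$ are then gauge equivalent. The gauge transformation intertwines the magnetic translations up to constant phases, because the complement of the discs is connected.

Take a periodic partition $\chi_0^2+\chi_1^2=1$ with $|\nabla\chi_j|\le C/\ell$, where $\chi_1$ vanishes near the discs and $\chi_0$ is supported in $\DD(\br_0,2\ell)+L\Z^2$. After the gauge transformation, $\chi_1\gamma\chi_1$ is a state for $B'$. The IMS formula, \eqref{eq:var} and $P_B\ge0$ give $\Omega(B)\ge\Omega(B')-CZ/L^2$. With~\eqref{eq:Z}, we obtain
\[
L^2\big(\cE_h(B')-\cE_h(B)\big)\le CZ+\frac{\pi\kappa}{\ell^2}-\kappa Y\le C\kappa^{1/2}-\frac{\kappa Y}2 .
\]
If $Y>C_1\kappa^{-1/2}$ with $C_1$ large enough, the right side is at most $-\kappa Y/4$. We repeat the operation as long as this condition holds. As $\cE_h$ is bounded below, the process stops, at a field $\widetilde B$ satisfying~\eqref{eq:good}.

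Let $Y_1,Y_2,\dots$ be the values of $Y$ at the steps performed, and let $U\subset\TT_L$ be the union of the modified discs. Looking at the first step at which a point is modified gives $\int_U(B-h)^2\le\sum Y_i$. Looking at the last one gives $\int_U(\widetilde B-h)^2\le\sum_i\pi\ell^{-2}\le C\sum Y_i$. So $L^2\langle(B-\widetilde B)^2\rangle\le C\sum Y_i$, while $L^2\cE_h$ has decreased by at least $\frac\kappa4\sum Y_i$.
\end{proof}

\subsection{An inequality for pairs of energies}

We now scale so that $\mu=N$, which makes the level spacing close to $1$. We write $\theta=\theta_N$ and
\[
\Delta_\pm:=2b_N^\pm=\frac N{N\mp\theta}=:\Delta_0\pm d,\qquad q(\Delta):=(\Delta-\Delta_+)(\Delta-\Delta_-),
\]
\[
t:=1-2\theta,\qquad K:=\frac{\pi\kappa-\theta(1-\theta)}N,\qquad \tau:=\frac{\theta(1-\theta)}K .
\]
Taking $C_0$ large makes $K$ as large as we wish. From~\eqref{eq:thetaeq} we get
\begin{equation}\label{eq:rel}
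2Kd=t,\qquad Nd=\theta\Delta_0,\qquad \Delta_0=\Delta_+\Delta_-=1+\frac{\theta d}N .
\end{equation}
For large $K$, it follows that
\begin{equation}\label{eq:rel2}
\frac1\theta=2+\frac{2K\Delta_0}N,\qquad K\theta\ge\frac15,\qquad|\Delta_\pm-1|\le 2d=\frac tK .
\end{equation}

Let $f_+=1-\theta$ and $f_-=\theta$. In the phase $\sigma\in\{+,-\}$, the step of the Landau ladder which crosses the Fermi level is
\[
x_\sigma=n_\sigma\Delta_\sigma=\mu-f_\sigma\Delta_\sigma,\qquad y_\sigma=x_\sigma+\Delta_\sigma .
\]
Let $J=[\mu-\frac\theta2,\mu)$, $v=\frac2\theta\1_J$ and $u=\1_{[0,\mu)}+\tau v$. Set $W_\sigma=f_\sigma+\tau/\Delta_\sigma$, and define the weight $W(x,y):=w_-(x)+w_+(y)$ by
\[
w_-(x)=\begin{cases}\frac14&x\le\mu-\frac12,\\ W_-&\mu-\frac12<x<\mu,\\0&x\ge\mu,\end{cases}
\qquad
w_+(y)=\begin{cases}\frac34&y<\mu,\\ W_+-\frac14&\mu\le y\le\mu+\frac12,\\0&y>\mu+\frac12 .\end{cases}
\]
Both $W$ and $\bar u$ take values in $[0,2]$. The weights are chosen so that $W=\bar u$ on every step of both ladders. Indeed, by~\eqref{eq:rel2},
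\begin{equation}\label{eq:cells}
x_+\le\mu-\tfrac12-\tfrac t4,\quad x_-\ge\mu-\tfrac12+\tfrac t4,\quad
y_+\le\mu+\tfrac12-\tfrac t4,\quad y_-\ge\mu+\tfrac12+\tfrac t4,
\end{equation}
so that $W(x_\sigma,y_\sigma)=W_\sigma$. Finally, we define
\[
\cL(x,y):=KWq(\Delta)-\Gamma+\theta(1-\theta)\Delta_0\Big[\1(x<\mu)-\1(y<\mu)+(\Delta-1)\bar v\Big].
\]

\begin{lemma}\label{lem:identity}
Let $\varrho:=\varrho_-[w_-]+\varrho_+[w_+]$ and $\varrho_0:=(N+\tau)/4\pi$. Then
\begin{equation}\label{eq:identity}
\cE_{h_N}(B)-g_N=\int\cL\,\rd m-K\av{q(2B)(\varrho-\varrho_0)} .
\end{equation}
\end{lemma}

\begin{proof}
The expression $\kappa(B-h_N)^2-g_N-\frac\kappa4q(2B)$ is affine in $B$. At $B=b_N^\sigma$ it equals $-\omega(b_N^\sigma)=[\mu^2+\theta(1-\theta)\Delta_\sigma^2]/4\pi$. Since $\Delta_\sigma^2=\Delta_0(2\Delta_\sigma-1)$, it is identically equal to $[\mu^2+\theta(1-\theta)\Delta_0(4B-1)]/4\pi$. By~\eqref{eq:sum} and~\eqref{eq:index}, the integral of the bracket in $\cL$ is $(4\av B-1)/4\pi$. By~\eqref{eq:quad}, $\int Wq(\Delta)\,\rd m=\av{q(2B)\varrho}$. The result follows from~\eqref{eq:Gamma} and $K\varrho_0=\kappa/4$.
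\end{proof}

By~\eqref{eq:index}, adding $a(x)-a(y)$ to $\cL$ does not change its integral if $a(0)=0$. We use this freedom to make the integrand nonnegative. Let $\Lambda:=\max(\frac32,\frac N8)$. For $y\ge0$, let $\sigma(y)$ be the sign $\sigma$ of the point $j\Delta_\sigma$, $j\ge1$, which is nearest to $y$, with $\sigma(y)=+$ in case of a tie.

\begin{proposition}\label{prop:pair}
For $K$ large enough, there is a bounded Borel function $a$, vanishing at $0$ and on $[\mu,\infty)$, such that $\cD(x,y):=\cL(x,y)+a(x)-a(y)$ satisfies
\begin{align}
\cD&\ge c\,t^2\,(W-\bar u)^2&&\text{for all }x,y\ge0,\label{eq:D1}\\
\cD&\ge cK\big(\Delta-\Delta_{\sigma(y)}\big)^2&&\text{if }y\le\Lambda .\label{eq:D2}
\end{align}
\end{proposition}

\begin{proof}
We first fix a small universal $\eps>0$, determined in Case 4 below, and then take $K$ large depending on $\eps$.

\smallskip\noindent\emph{The function $a$.} For $k\ge1$, let $z_k=|x-k\Delta_0|$ and
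\begin{equation}\label{eq:ak}
\begin{aligned}
a_k(x)&:=\max_{\sigma=\pm}\Big[\sigma t(x-k\Delta_\sigma)+\frac K{2k}(x-k\Delta_\sigma)^2\Big]\\
&\phantom{:}=K\Big[\frac{z_k^2}{2k}+dz_k-\frac32kd^2\Big].
\end{aligned}
\end{equation}
Let $a_0(0)=0$, and $a_0(x)=+\infty$ for $x>0$. When $k=0$ and $x=0$, terms of the form $x^2/k$ are read as zero. We set
\[
a_*:=\min_{k\ge0}a_k,\qquad a:=a_*\1_{[0,\mu)}-\eps\theta\1_J .
\]
Then $a(0)=0$. The second expression in~\eqref{eq:ak} gives two facts. First, for $x<\mu$ and $k>N$ we have $z_k\ge k-N$, so that
\begin{equation}\label{eq:alow}
a_*(x)\ge-\tfrac32KNd^2\ge-\theta\qquad\text{on }[0,\mu).
\end{equation}
Second,
\begin{equation}\label{eq:top}
a_*(x)=\min\big(a_{N-1}(x),a_N(x)\big)\qquad\text{if }\mu-1-\eps\le x<\mu .
\end{equation}
Indeed, for $1\le k\le N-2$ we have $z_k\ge z_{N-1}$, hence $a_k\ge a_{N-1}$ term by term. For $k=N+j$ with $j\ge1$, we have $z_k=z_N+j\Delta_0$ and $z_N\le2$. Hence $z_k^2/k\ge z_N^2/N$ and $d(z_k-z_N)\ge\frac32jd^2$, which gives $a_k\ge a_N$.

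We shall repeatedly use that, with $\delta=\Delta-\Delta_\sigma$ and for either sign,
\begin{equation}\label{eq:q}
Kq(\Delta)=\sigma t\delta+K\delta^2 .
\end{equation}

\smallskip\noindent\emph{Case 1: $x\le\mu-\frac12$ and $y<\mu$.} Here $W=1$ and $\Gamma=0$. Choose $k$ with $a_*(x)=a_k(x)$, and $\sigma$ attaining the maximum in $a_{k+1}(y)$. Let $e=x-k\Delta_\sigma$ and $\delta=\Delta-\Delta_\sigma$, so that $y-(k+1)\Delta_\sigma=e+\delta$. The linear terms cancel in $Kq+a_k(x)-a_{k+1}(y)$. Using $(e+\delta)^2\le(2k+\frac43)(\frac{e^2}{2k}+\frac34\delta^2)$, we get
\begin{align*}
Kq(\Delta)+a_*(x)-a_*(y)&\ge K\Big[\delta^2+\frac{e^2}{2k}-\frac{(e+\delta)^2}{2k+2}\Big]\\
&\ge\frac K4\delta^2+\frac K6\Big(\frac y{k+1}-\Delta_\sigma\Big)^2 .
\end{align*}
The other terms of $\cD$ vanish unless $y\in J$. In that case $\Delta\ge\frac14$ and $\bar v\le4$, and their sum is at least
\[
\eps\theta-C\theta(|\delta|+2d)\ge\frac{\eps\theta}2-\frac K8\delta^2 .
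\]
Hence
\begin{equation}\label{eq:case1}
\cD\ge\frac K8\delta^2+\frac K6\Big(\frac y{k+1}-\Delta_\sigma\Big)^2+\frac{\eps\theta}2\1_J(y).
\end{equation}
Since $|W-\bar u|=\tau\bar v\le4\tau\1_J(y)$, this gives~\eqref{eq:D1}.

For~\eqref{eq:D2}, it suffices to show that $|y/j-\Delta_\sigma|\ge d$ whenever $y\le\Lambda$, $j\ge1$ and $\sigma\ne\sigma(y)$. This is clear if $j\ge2\Lambda$. Otherwise $jd\le\frac15$ by~\eqref{eq:rel}, and the distance from $j\Delta_\sigma$ to the other ladder is at least $\min(2jd,\Delta_--2jd)=2jd$. As $y$ is at least as close to that ladder as to $j\Delta_\sigma$, we get $|y-j\Delta_\sigma|\ge jd$.

\smallskip\noindent\emph{Case 2: $x>\mu-\frac12$ and $y<\mu$, or $x\ge\mu$ and $y\ge\mu$.} If $y>\mu+\frac12$, then $\cD=W=\bar u=0$ and $y>\Lambda$. Otherwise $\Delta\le\frac12$, and $q(\Delta)\ge(1-\Delta)^2-d^2$. We claim that $\cD\ge cK(1-\Delta)^2$, which implies both inequalities.

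If $y\ge\mu$, this follows from $\cD=KWq$ and $W\ge\frac14$. If $y<\mu$, then $W\ge\frac34$. There is $k\ge1$ with $|y-k\Delta_0|\le\max(\frac12,1-y)+d\le1-\Delta+d$. Therefore $a(y)\le K(\frac12+Cd)(1-\Delta)^2$. The remaining terms of $\cD$ are bounded below by $-C(1-\Delta)$, because of~\eqref{eq:alow} and $\theta\bar v\le2$. The claim follows since $\frac34>\frac12$.

\smallskip\noindent\emph{Case 3: $x<\mu\le y$ and $|\Delta-1|>\eps$.} Here $q(\Delta)\ge\frac12(\Delta-1)^2$. If $W\ge\frac14$, then
\[
\cD\ge\frac K8(\Delta-1)^2-C(1+\Delta)\ge\frac K{16}(\Delta-1)^2,
\]
and both inequalities hold. If $W<\frac14$, then $s:=\mu-x<\frac12$, $y>\mu+\frac12\ge\Lambda$, and $\theta\le W_-=W<\frac14$. In particular $N/K\le C\theta$ by~\eqref{eq:rel2}. For $k\in\{N-1,N\}$ with $k\ge1$ we have $z_k\ge s/2$. So by~\eqref{eq:top},
\[
a_*(x)-\Gamma\ge\frac{Ks^2}{8N}-\theta-s\ge-\theta-\frac{2N}K\ge-C\theta .
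\]
Also $|\Delta-1|\bar v\le|\Delta-1|/\Delta\le1$. Thus $\cD\ge\theta(\frac12K\eps^2-C)\ge\eps^2/20$ by~\eqref{eq:rel2}, which gives~\eqref{eq:D1}.

\smallskip\noindent\emph{Case 4: $x<\mu\le y$ and $|\Delta-1|\le\eps$.} By~\eqref{eq:top}, $a_*(x)=a_k(x)$ with $k=n_\sigma$ for some sign $\sigma$. Let $f=f_\sigma$, $e=x-x_\sigma$, $\delta=\Delta-\Delta_\sigma$, and $s=\mu-x=f\Delta_\sigma-e$.

Let $\cL^\sharp$ be $\cL$ with $\bar v$ replaced by $1/\Delta$. The two agree unless $x\in J$, and
\begin{equation}\label{eq:sharp}
\cD\ge\cL^\sharp+a_*(x)-C\eps\theta\1_J(x).
\end{equation}
We have $\Delta_0(2\Delta-1)=\Delta^2-q(\Delta)$, $\theta(1-\theta)=f(1-f)$, $1-2f=-\sigma t$, and
\[
-\Gamma=-s+\frac{s^2}\Delta=(2f-1)s-f^2\Delta+\frac{(s-f\Delta)^2}\Delta .
\]
Since $s-f\Delta=-(e+f\delta)$, these identities give
\[
\cL^\sharp=K\Big(W-\frac\tau\Delta\Big)q(\Delta)-\sigma t(e+f\delta)+\frac{(e+f\delta)^2}\Delta .
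\]
Adding~\eqref{eq:ak} and using~\eqref{eq:q}, we obtain
\begin{equation}\label{eq:squares}
\begin{aligned}
\cL^\sharp+a_*(x)\ge{}&\frac{Ke^2}{2k}+\frac{(e+f\delta)^2}\Delta+K\Big(W-\frac\tau\Delta\Big)\delta^2\\
&+\sigma t\delta\Big(W-W_\sigma+\frac{\tau\delta}{\Delta\Delta_\sigma}\Big).
\end{aligned}
\end{equation}
Here $W\ge\theta/2$, so $KW\ge\frac1{10}$ and $\tau\le2W/K$. Moreover $1+K/N\ge c/\theta$. The right side of~\eqref{eq:squares} is therefore at least
\[
c_1\Big(\frac{e^2}\theta+KW\delta^2\Big)-t|\delta|\,|W-W_\sigma|,
\]
with $c_1>0$ independent of $\eps$.

If $W\ne W_\sigma$, then $(x,y)$ and $(x_\sigma,y_\sigma)$ are separated by the line $x=\mu-\frac12$ or by the line $y=\mu+\frac12$. By~\eqref{eq:cells}, this forces $|e|+|\delta|\ge t/4$. So in all cases
\begin{equation}\label{eq:mismatch}
t\,|W-W_\sigma|\le8(|e|+|\delta|).
\end{equation}
If $\theta\ge\frac14$, then $W\ge\frac18$, and $t|\delta||W-W_\sigma|\le CK^{-1/2}(e^2+KW\delta^2)$. If $\theta<\frac14$ and $W\ne W_\sigma$, then $|\delta|\le2\eps$ and $|e|\ge\frac18-2\eps$, so $t|\delta||W-W_\sigma|\le C\eps e^2$. Finally, $x\in J$ implies $e\ge\theta/3$, so the last term in~\eqref{eq:sharp} is at most $C\eps e^2/\theta$. We fix $\eps$ small enough that these errors can be absorbed. For $K$ large we get
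\begin{equation}\label{eq:case4}
\cD\ge c\Big(\frac{e^2}\theta+KW\delta^2\Big)\ge c'(e^2+\delta^2).
\end{equation}

Now
\[
|\bar u-W_\sigma|=\Big|-\frac{e+f\delta}\Delta+\tau\Big(\bar v-\frac1{\Delta_\sigma}\Big)\Big|\le C(|e|+|\delta|),
\]
where we used $\tau\le Ce$ when $x\in J$. Together with~\eqref{eq:mismatch}, this proves~\eqref{eq:D1}.

The condition $y\le\Lambda$ can only occur here if $N=1$. If $x=0$, then $y=\Delta$, $W\ge\frac14$ and $|\Delta-\Delta_{\sigma(y)}|\le|\delta|$. If $x>0$, then $k=1$ and $x\le\frac12+\eps$, so $|e|\ge\frac13$ and $\cD\ge c/\theta\ge cK$. In both situations~\eqref{eq:D2} follows from~\eqref{eq:case4}.
\end{proof}

\subsection{End of the proof}

It remains to absorb the last term of~\eqref{eq:identity}, which measures the fluctuations of the local density.

\begin{proof}[Proof of Theorem~\ref{th:main}]
The map $B\mapsto\cR_N(B)^{1/2}$ is Lipschitz for the norm $\av{B^2}^{1/2}$. By Proposition~\ref{prop:surgery}, we may thus assume that $B$, rescaled to $\mu=1$, satisfies~\eqref{eq:good} with $h=h_N$.

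\smallskip\noindent\emph{Step 1: pointwise bounds.} Let $\eta>0$. If $C_0$ is large enough, then in the units $\mu=N$ and at every point,
\begin{equation}\label{eq:point}
\varrho\le\varrho_0+\eta N,\qquad\varrho_+[\1_{[0,\Lambda]}]\ge cN,\qquad\varrho_\pm[\1_{[0,\mu+1/2]}]\le CN,
\end{equation}
where $c,C$ do not depend on $\eta$. To see this, take any sequence of parameters with $\kappa/N\to\infty$, of fields satisfying~\eqref{eq:good}, and of points, which we translate to the origin. Along a subsequence, $N$ is constant or tends to infinity.

If $N$ is constant, then $\theta\to0$, $W_-\to0$, and $B\to\frac12$ in $L^2_{\rm loc}$. The limiting Landau levels are the integers, each with density $1/4\pi$. We have $w_+\le\frac34\1_{[0,N+1/2]}$. Lemma~\ref{lem:local}(ii) gives $\limsup\varrho\le(\frac14N+\frac34N)/4\pi$, as well as the third bound. The second holds because $[1,\Lambda)$ contains at least $N/24$ integers.

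If $N\to\infty$, we use the units $\mu=1$, in which $B\to0$ in $L^2_{\rm loc}$. The limiting measure $\rd E/4\pi$ has no atoms. Back in the units $\mu=N$, this gives $\varrho/N\to1/4\pi$, and the last two quantities in~\eqref{eq:point}, divided by $N$, tend to $1/32\pi$ and $1/4\pi$. This proves~\eqref{eq:point}.

\smallskip\noindent\emph{Step 2: the error term.} Let $\bD:=\int\cD\,\rd m$, which equals $\int\cL\,\rd m$ by~\eqref{eq:index}. Let $\xi:=\dist(2B,\{\Delta_-,\Delta_+\})$. Applying~\eqref{eq:D2}, then~\eqref{eq:quad} on each of the two sets $\{y\le\Lambda,\ \sigma(y)=\pm\}$, we find
\begin{equation}\label{eq:xi}
\bD\ge cK\int_{y\le\Lambda}\big(\Delta-\Delta_{\sigma(y)}\big)^2\rd m\ge cK\av{\xi^2\varrho_+[\1_{[0,\Lambda]}]}\ge c'KN\av{\xi^2}.
\end{equation}
By~\eqref{eq:q}, $q(2B)=\xi^2+\phi$ with $|\phi|=2d\xi$. For the first part, \eqref{eq:point} and~\eqref{eq:xi} give $K\av{\xi^2(\varrho-\varrho_0)}\le C\eta\bD$. For the second part, \eqref{eq:marg} and the sum rule give
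\[
\av{\phi(\varrho-\varrho_0)}=\int(W-\bar u)\,\rd m_\phi .
\]
The integrand is supported in $\{\min(x,y)\le\mu+\frac12\}$. By~\eqref{eq:marg} and~\eqref{eq:point}, the $m_{\phi,\phi}$-measure of this set is at most $CN\av{\phi^2}$. We now use Cauchy--Schwarz, \eqref{eq:D1}, the relation $2Kd=t$, and~\eqref{eq:xi}:
\[
K\big|\av{\phi(\varrho-\varrho_0)}\big|\le\frac{CK}t\,\bD^{1/2}\big(Nd^2\av{\xi^2}\big)^{1/2}\le CK^{-1/2}\,\bD .
\]
For $\eta$ small and $K$ large, Lemma~\ref{lem:identity} therefore yields
\begin{equation}\label{eq:half}
\cE_{h_N}(B)-g_N\ge\tfrac12\bD .
\end{equation}
As $KN\ge\kappa$, \eqref{eq:xi} controls the first term of $\cR_N$.

\smallskip\noindent\emph{Step 3: the second term of $\cR_N$.} Let $\Pi=\1(H_+\le\Lambda)$ and $T=\Delta_{\sigma(H_+)}\Pi$. The integral in~\eqref{eq:xi} is the squared Hilbert--Schmidt norm per unit surface of $2\Pi B-T$. Since $T$ is self-adjoint, that of $[\Pi,B]$ is at most $C\bD/K$. In terms of the kernel of $\Pi$,
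\[
\frac1{L^2}\int_{\TT_L}\int_{\R^2}|\Pi(\br+\bR,\br)|^2\,|B(\br+\bR)-B(\br)|^2\,\rd\bR\,\rd\br\le\frac{C\bD}K .
\]
Apply Lemma~\ref{lem:local}(i), in the units $\mu=1$, to the function $\Pi(\cdot,\br)$, whose squared norm is $\Pi(\br,\br)$. With~\eqref{eq:point}, it shows that $|\Pi(\br+\bR,\br)|\ge cN$ for $|\bR|\le cN^{-1/2}$.

Set $F(\bR)=\av{|B(\cdot+\bR)-B|^2}^{1/2}$. The mean of $F^2$ over this disc is then at most $C\bD/(KN)$. The function $F$ is subadditive. Averaging $F(\bR)\le F(\bR')+F(\bR-\bR')$ over $\bR'$ gives the same bound for $F(\bR)^2$ at every point of the disc of half the radius. Subadditivity extends it to $|\bR|\le N^{-1/2}$. With~\eqref{eq:half}, this proves~\eqref{eq:stab}.
\end{proof}

\section{The phase diagram and Condon domains}\label{sec:phase}

From now on $\kappa\ge C_0$ and $N_*:=\lfloor\kappa/C_0\rfloor$. Note that $h_{N_*}<\mu/(2N_*)\le C_0\mu/\kappa$.

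\subsection{Striped trial states}

Upper bounds come from the following construction.

\begin{lemma}\label{lem:stripes}
Let $\beta_\pm>0$ and $0<p<1$. Let $\rho_\pm$ and $k_\pm$ be the density and the kinetic energy per unit surface of $\1(P_{\beta_\pm}<\mu)$. For large $L$, there is an $L\Z^2$-periodic field $B$, equal to $\beta_+$ on a fraction $p$ of $\TT_L$ and to $\beta_-$ elsewhere, and a state $\gamma$, such that
\[
\av{\rho_\gamma}=p\rho_++(1-p)\rho_-+O(L^{-1}),\quad\VTr\,P_B\gamma=pk_++(1-p)k_-+O(L^{-1}).
\]
If $\rho_+=\rho_-$, then $\rho_\gamma$ is constant and equal to this value.
\end{lemma}

\begin{proof}
Take alternating vertical stripes of widths $pL$ and $(1-p)L$, and $\bA=(0,\int_0^{r_1}B)$. Let $\bA_j$ be the affine potential which agrees with $\bA$ on the $j$-th stripe, and $\gamma_j$ the corresponding Fermi projector. Let $\sum_j\chi_j(r_1)^2=1$ be a partition with the periodicity of the stripes, where $\chi_j$ has bounded derivative and is supported within distance $1$ of the $j$-th stripe. Then $\gamma=\sum_j\chi_j\gamma_j\chi_j$ is a state, with density $\sum_j\chi_j^2\rho_{\gamma_j}$. The IMS error and the differences $\bA-\bA_j$ are bounded on the support of $\chi_j$. They contribute only within distance $1$ of the interfaces.
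\end{proof}

\subsection{The ground state energy}

We consider both a fixed applied field and a fixed flux. In the second problem $h$ only shifts the energy, so we set
\[
\mathcal F(b):=\inf\big\{\cE_0(B):\ B\text{ periodic},\ \av B=b\big\}.
\]

\begin{theorem}\label{th:phase}
Let $\kappa\ge C_0$ and $\mu>0$.

{\rm(i)} On $[b_{N_*}^-,\infty)$, the function $\mathcal F$ is the convex hull of $\omega(b)+\kappa b^2$. It is affine on each interval $[b_N^-,b_N^+]$, $N\le N_*$. Outside the interiors of these intervals, the constant field is the only minimizer.

{\rm(ii)} For $h\ge h_{N_*}$, the identity~\eqref{eq:main} holds. If $h_{n+1}<h<h_n$, where $0\le n<N_*$ and $h_0:=\infty$, the only minimizer is the constant field
\begin{equation}\label{eq:bn}
b=\frac{\pi\kappa h+(2n+1)\mu/4}{\pi\kappa+n(n+1)},
\end{equation}
and the electron density is $(2n+1)b/2\pi$. If $h=h_N$ with $N\le N_*$, the minimizers are the two constant fields $b_N^-$ and $b_N^+$.
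\end{theorem}

\begin{proof}
By~\eqref{eq:wells}, the line $T_N(b)=2\kappa h_Nb-\mu^2/(8\pi\theta_N)$ is tangent to $\omega(b)+\kappa b^2$ at $b_N^-$ and $b_N^+$, and lies below it in between. The intervals $[b_N^-,b_N^+]$ are disjoint because $\theta_N<\frac12$, and each contains one kink $\mu/2N$ of $\omega$. Between them, $\omega(b)+\kappa b^2$ is a strictly convex quadratic function. Replacing it by $T_N$ on each interval thus gives a convex $C^1$ function, which is its convex hull.

For $N\le N_*$, Theorem~\ref{th:main} reads
\begin{equation}\label{eq:tangent}
\cE_0(B)\ge T_N(\av B)+c_0\kappa\cR_N(B).
\end{equation}
Lemma~\ref{lem:stripes} with $\beta_\pm=b_N^\pm$ gives the matching upper bound. So $\mathcal F=T_N$ on $[b_N^-,b_N^+]$, and at the endpoints only the constant field is a minimizer.

Now let $B$ be a non-constant field with mean $b>0$, and let $0\le n<N_*$. We keep $B$ fixed and vary the chemical potential, on which $\theta_N$ does not depend. The function
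\[
\Phi(\mu):=\Omega(B)+\kappa\av{B^2}-\omega_n(b)-\kappa b^2
\]
is concave, since $\Omega(B)$ is concave in $\mu$ by~\eqref{eq:var} and $\omega_n(b)$ is affine in $\mu$. At $\mu=2b(n+1-\theta_{n+1})$ we have $b=b_{n+1}^+$, so $\Phi>0$ by~\eqref{eq:tangent}. For $n\ge1$, the same holds at $\mu=2b(n+\theta_n)$, where $b=b_n^-$. For $n=0$, we use instead $\Phi(0)=\kappa\av{(B-b)^2}>0$. By concavity, $\Phi>0$ between these two values of $\mu$. This covers all $b\in[b_{n+1}^+,b_n^-]$, with $b_0^-=\infty$, and proves (i).

For (ii), extend $\mathcal F$ from $[b_{N_*}^-,\infty)$ to a convex function $\widetilde{\mathcal F}$ on $\R$, equal to $T_{N_*}$ on the left. By (i) and~\eqref{eq:tangent}, every periodic field satisfies
\[
\cE_h(B)\ge\widetilde{\mathcal F}(b)-2\kappa hb+\kappa h^2,\qquad b=\av B .
\]
For $h_{n+1}<h<h_n$, the right side has the unique minimizer~\eqref{eq:bn}, which lies in $(b_{n+1}^+,b_n^-)$. We conclude by (i). For $h=h_N$, the statement follows directly from Theorem~\ref{th:main}.
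\end{proof}

\subsection{Phase separation}

Inside a jump, the remainder in Theorem~\ref{th:main} determines the structure of all low energy configurations.

\begin{theorem}[Condon domains]\label{th:domains}
Let $N\le\kappa/C_0$ and $b=pb_N^++(1-p)b_N^-$ with $0<p<1$. The infimum of $\cE_0$ over $L\Z^2$-periodic fields with mean $b$ is $\mathcal F(b)+O(L^{-1})$ as $L\to\infty$. Let $B_L$ be any such fields with $\cE_0(B_L)\le\mathcal F(b)+O(L^{-1})$. Then there are sets $S_L\subset\TT_L$, which are finite unions of squares, such that
\[
|S_L|=pL^2+O(L^{3/2}),\qquad\operatorname{length}(\partial S_L)=O(L),
\]
\[
\int_{S_L}(B_L-b_N^+)^2+\int_{\TT_L\setminus S_L}(B_L-b_N^-)^2=O(L).
\]
Moreover, for every $\eta>0$, outside a subset of $\TT_L$ of area $o(L^2)$, the electron density $\rho_{B_L}$ is within $\eta$ of $(2N-1)b_N^+/2\pi$ on $S_L$, and of $(2N+1)b_N^-/2\pi$ on its complement. Here the constants may depend on $\kappa,\mu,N,p$.
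\end{theorem}

\begin{proof}
The first statement follows from Lemma~\ref{lem:stripes} and~\eqref{eq:tangent}. The latter also gives $L^2\cR_N(B_L)=O(L)$.

Tile $\TT_L$ by equal squares, of side between $\frac14\mu^{-1/2}$ and $\frac12\mu^{-1/2}$. Let $\bar B$ be obtained by averaging $B_L$ on each square. The second term of $\cR_N$ gives $\|B_L-\bar B\|^2_{L^2(\TT_L)}=O(L)$. Let $B^\sharp$ be the one of $b_N^\pm$ which is nearest to $\bar B$, and let $S_L=\{B^\sharp=b_N^+\}$. The first term of $\cR_N$ then gives $\|B_L-B^\sharp\|^2=O(L)$.

Consequently $\|B^\sharp(\cdot+\bR)-B^\sharp\|^2=O(L)$ when $\bR$ is a horizontal or vertical step of the tiling. These two norms count the edges of $\partial S_L$, so its length is $O(L)$. The estimate on $|S_L|$ follows from $|\langle B^\sharp\rangle-b|=O(L^{-1/2})$.

Finally, fix $\ell,\eta'>0$. Outside a set of area $O(L)$, the disc $\DD(\br,\ell)$ does not meet $\partial S_L$, and $\int_{\DD(\br,\ell)}(B_L-B^\sharp)^2\le\eta'$. The energy $\mu$ is not a Landau level of either field $b_N^\pm$. By Lemma~\ref{lem:local}(ii), if $\ell$ is large and $\eta'$ is small, then $\rho_{B_L}(\br)$ is within $\eta$ of the density in the constant field $B^\sharp(\br)$.
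\end{proof}

\begin{remark}
Periodicity plays no essential role. Let $B$ be a bounded field on a square of side $L$. The Fermi projector of the Dirichlet Pauli operator on the square, repeated by magnetic translations, is a state for the periodic extension of $B$. So Theorem~\ref{th:main} and the lower bounds in Theorem~\ref{th:phase} hold for Dirichlet squares of any size, with no error term. Cutting off the trial states near the boundary costs $O(L)$. The thermodynamic limit is therefore given by the same formulas, and the conclusions of Theorem~\ref{th:domains} on the field are unchanged.
\end{remark}

\section{Models with Coulomb interaction}\label{sec:rHF}

We now add a uniform background of density $\rho_0>0$. For states with $\av{\rho_\gamma}=\rho_0$, the reduced Hartree--Fock energy is
\[
\cE_h^{\rm rHF}(\gamma,B):=\VTr\,P_B\gamma+\cH(\rho_\gamma-\rho_0)+\kappa\av{(B-h)^2}.
\]
Here $\cH(f)=\sum_{\mathbf k\ne0}V(\mathbf k)|\widehat f(\mathbf k)|^2$ with $V\ge0$. This covers the Coulomb energy of a single sheet, where $V$ is proportional to $|\mathbf k|^{-1}$, and that of a stack, for any value of the charge. We minimize over periodic pairs $(\gamma,B)$ of arbitrary period. Let
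\[
\beta_n:=\frac{2\pi\rho_0}{2n+1}
\]
be the field at which the lowest $2n+1$ Landau levels, counted with spin, are exactly filled. We set $\theta_0=0$.

\begin{theorem}\label{th:rHF}
Let $\kappa\ge C_0$.

{\rm(i)} Let $0\le n<N_*$, and assume that
\begin{equation}\label{eq:plateau}
(2n+1)\theta_{n+1}-(n+1)<2\pi\kappa\,\frac{h-\beta_n}{\beta_n}<n-(2n+1)\theta_n .
\end{equation}
Then the only minimizer of $\cE_h^{\rm rHF}$ is the constant field $\beta_n$, with $\gamma$ the projector on the lowest $2n+1$ Landau levels.

{\rm(ii)} Let $\sqrt{\pi\kappa}<N\le N_*$, and impose $\av B=b=p\beta_{N-1}+(1-p)\beta_N$ with $0<p<1$. Then the infimum of $\cE_h^{\rm rHF}$ is lower than the energy of any pair with constant field, by at least
\[
\Big(\frac{N^2}\pi-\kappa\Big)\,p(1-p)\,(\beta_{N-1}-\beta_N)^2 .
\]
Moreover, every minimizing sequence $(\gamma_j,B_j)$ satisfies
\begin{equation}\label{eq:twoval}
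\limsup_{j\to\infty}\av{\dist\big(B_j,\{\beta_N,\beta_{N-1}\}\big)^2}\le C\,\frac\kappa{N^2}\,(\beta_{N-1}-\beta_N)^2 .
\end{equation}
\end{theorem}

\begin{proof}
For any $\mu>0$, \eqref{eq:var} and $\cH\ge0$ give
\begin{equation}\label{eq:drop}
\cE_h^{\rm rHF}(\gamma,B)-\mu\rho_0\ge\cE_h(B).
\end{equation}

(i) Choose $\mu$ so that~\eqref{eq:bn} holds with $b=\beta_n$, that is,
\[
2\pi\kappa\,\frac{h-\beta_n}{\beta_n}=2n(n+1)-(2n+1)\frac\mu{2\beta_n}.
\]
Condition~\eqref{eq:plateau} means that $n+\theta_n<\mu/2\beta_n<n+1-\theta_{n+1}$, or equivalently $h_{n+1}<h<h_n$. By Theorem~\ref{th:phase}, $\beta_n$ is the only minimizer of $\cE_h$. Its Fermi projector has the constant density $\rho_0$, so it gives equality in~\eqref{eq:drop}. As $\mu$ lies in a spectral gap, no other state does.

(ii) For a constant field $b'\in[\beta_N,\beta_{N-1}]$, the least energy at density $\rho_0$ is obtained by filling the Landau levels homogeneously. It equals
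\[
\cE^{\rm hom}(b')=2Nb'\rho_0-\frac{N^2}\pi b'^2+\kappa(b'-h)^2 .
\]
Set $\mu=2\pi\rho_0$, $\beta_+=\beta_{N-1}$ and $\beta_-=\beta_N$, so that $\mu/2\beta_\pm=N\mp\frac12$. The two Fermi projectors have the same density $\rho_0$. The state of Lemma~\ref{lem:stripes} therefore has constant density and no Hartree energy. Letting $L\to\infty$, we find
\begin{equation}\label{eq:upper}
\inf\cE_h^{\rm rHF}\le p\,\cE^{\rm hom}(\beta_+)+(1-p)\,\cE^{\rm hom}(\beta_-).
\end{equation}
This gives the first claim, since $\cE^{\rm hom}$ is quadratic with leading coefficient $\kappa-N^2/\pi$.

As the flux is fixed, changing $h$ only adds a constant to the energy, and we take $h=h_N$. Write $\theta=\theta_N$ and $t=1-2\theta$. Then $t\le2\pi\kappa\theta/N^2$ by~\eqref{eq:thetaeq}, and
\begin{equation}\label{eq:shift}
|\beta_\pm-b_N^\pm|=\frac{\beta_\pm t}{2(N\mp\theta)}\le C\,\frac\kappa{N^2}\,(\beta_+-\beta_-).
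\end{equation}
By~\eqref{eq:wells},
\[
\cE^{\rm hom}(\beta_\pm)-\mu\rho_0-g_N=\frac{\beta_\pm^2t^2}{8\pi\theta}\le C\,\frac{\kappa^2}{N^2}\,(\beta_+-\beta_-)^2 .
\]
Combining this with~\eqref{eq:upper}, \eqref{eq:drop} and Theorem~\ref{th:main}, we get
\[
\limsup_{j\to\infty}\cR_N(B_j)\le C\,\frac\kappa{N^2}\,(\beta_+-\beta_-)^2 .
\]
By~\eqref{eq:shift}, this implies~\eqref{eq:twoval}.
\end{proof}

\begin{remark}
When $\sqrt\kappa\ll N\le\kappa/C_0$, the estimate~\eqref{eq:twoval} and the flux constraint show that the field is close to $\beta_{N-1}$ on a fraction close to $p$ of the plane, and close to $\beta_N$ on most of the rest. The two phases thus survive the Coulomb repulsion. We do not determine the size of the domains in this model, where the long range of the interaction may select a finite period.
\end{remark}

\end{document}
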